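# Size and range of the superconducting proximity effect in a ferromagnetic wire of arbitrary texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the proximity effect on the zero-bias conductance $G$ of a diffusive ferromagnetic wire can be, and how far it reaches, when the magnetization direction varies arbitrarily along the wire. The nonlinear Usadel equation is treated for a transparent superconducting contact. The conductance is never below its normal value $G_N$, and it obeys an upper bound set by the texture alone, whatever the wire length. For a small total rotation angle $\Phi$, the largest long-range effect is $G/G_N\simeq1+0.21\,\Phi^2$, and we give the exact amplitude for every slow texture. The decay length is then at least the inverse of the largest rotation rate. For large $\Phi$ the optimum is $G/G_N=\frac18\ln\Phi+O(1)$.

PACS numbers: 74.45.+c, 74.78.Na, 75.60.Ch

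---

A superconductor changes the conductance of a normal wire over mesoscopic distances. For a uniform wire with a transparent contact, the change peaks at about 10% near the Thouless energy and vanishes at zero energy [1,2]. In a ferromagnet, singlet pairs should be lost within a few nanometers. Giroud *et al.* [3] nevertheless inferred a decay length of 180 nm in a Co wire, comparable to the domain size. They also found a low-temperature resistance above the normal value.

Bergeret, Volkov and Efetov [4] and Kadigrobov, Shekhter and Jonson [5] then showed that a nonuniform magnetization creates long-range triplet pairs. Triplet supercurrents have since been observed [6]. Analytic results for noncollinear magnets mostly concern the linearized equations and chosen textures, such as a helical wall [4] or a misaligned layer of optimized thickness [7]. The nonlinear equations have been solved for particular textures [8,9] and for a uniform weak ferromagnet [10]. Very large zero-energy anomalies are known for triplet superconductors [11], spin-active tunnel barriers [12] and spin-orbit structures [13]. Optimization over textures has been considered for the free energy of a thin bilayer [14]. To our knowledge, no bound on the conductance or on the range is known that covers all textures.

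Here we derive such bounds without linearizing, and we find textures that attain the conductance bounds. The starting point is a convex function of the pair amplitudes whose curvature does not contain the exchange field.

The wire occupies $0<x<L$. It has a transparent contact to a singlet superconductor at $x=0$ and ends on a normal reservoir. The exchange field $h\,\mathbf m(x)$ has a fixed magnitude. Lengths are in units of $\xi=\sqrt{\hbar D/2h}$, and $L\ge2$. The unit vector $\mathbf m$ may turn smoothly or by jumps, and is continued as a constant beyond $L$. We write $\Phi(x)$ for the total angle turned in $[0,x]$, and $\Phi=\Phi(L)$. We work in the quasiclassical limit at zero temperature and bias, without spin relaxation or orbital pair breaking.

In the parametrization of Ivanov and Fominov [8], the retarded Green function is

$$\hat g=\tau_3(Nc+is\,\mathbf M\cdot\boldsymbol\sigma)+\tau_1(Ns-ic\,\mathbf M\cdot\boldsymbol\sigma),$$

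with $s=\sin\theta$, $c=\cos\theta$ and $N=\sqrt{1+\mathbf M^2}$. At zero energy $\theta$ and $\mathbf M$ are real. With $\mathbf v=\mathbf M/N$ and $\mathbf K=N^2\mathbf v'$, the Usadel equations [8] read

$$\theta''=c\,\mathbf m\cdot\mathbf M,\qquad \mathbf K'=-Ns\,\mathbf m. \tag{1}$$

The boundary values are $\theta(0)=\pi/2$, $\theta(L)=0$ and $\mathbf v(0)=\mathbf v(L)=0$. The density of states is $Nc$, so a physical solution has $|\theta|\le\pi/2$.

The charge current is proportional to

$$\mathrm{Tr}\,\tau_3\big(f'-\hat gf'\hat g^A+\hat g\hat g'f-f\hat g^A\hat g^{A\prime}\big),$$

where $\hat g^A=-\tau_3\hat g^\dagger\tau_3$, $f=f_L+\tau_3f_T$, and $f_L,f_T$ are spin matrices. The terms in $f_L$ have zero Nambu trace. The last two terms cancel, because $\hat g^\dagger$ is $\hat g$ with $\mathbf M\to-\mathbf M$, and the Nambu trace of $\hat g\hat g'$ is even in $\mathbf M$. The Nambu trace of $1+\hat g^\dagger\hat g$ is $4N^2$. Hence $N^2\,\mathrm{tr}f_T'$ is constant for any texture, and

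$$g\equiv\frac{G}{G_N}=\frac LR,\qquad R=\rho(L),\qquad \rho(x)=\int_0^x\frac{dy}{N^2}. \tag{2}$$

We measure the local strength of the proximity effect by $d\ge0$, defined by $\cosh d=N/c$. For small amplitudes, $d^2\simeq\theta^2+\mathbf v^2$.

A uniform semi-infinite wire has the well-known solution $\mathbf M=\mathbf m\sinh b_0$, with

$$\Theta_0\equiv\theta_0+ib_0=4\arctan\!\big[\tan(\pi/8)\,e^{-(1-i)x/\sqrt2}\big]. \tag{3}$$

Let $\rho_0$ be the corresponding $\rho$. We define a kernel $W$, and for each texture a vector $\boldsymbol\mu$, by

$$W=\tanh b_0-\rho_0b_0',\qquad \boldsymbol\mu=-\int_0^\infty W\,d\mathbf m. \tag{4}$$

Note that $W'=\rho_0\cosh b_0\sin\theta_0$ and $W(0)=W(\infty)=0$. The extrema of $W$ lie at odd multiples of $\pi/\sqrt2$ and fall off exponentially. The largest is $W(\pi/\sqrt2)\approx0.79$, and $\int|W|\,dx\approx2.5$. These two rounded values are not used in the proofs.

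Our results are the following. The letter $C$ denotes positive numerical constants, and all error terms are uniform in the texture and in $L$.

**(i)** *Every texture has exactly one physical solution. Let $\ell\ge1$ be such that $\Phi(x)\le\ell x$ for all $x\ge\ell$. Then*

$$N\le C\ell^{1/4},\qquad 1\le g\le\tfrac14\ln\ell+C. \tag{5}$$

*One may take $\ell=\max(1,\sqrt\Phi)$, or $\ell=\max(1,q)$ if $|\mathbf m'|\le q$.*

**(ii)** *Suppose that $\Phi(x)\le q(1+x)$, with $q\to0$ and $L\ge q^{-3}$. Then*

$$g\le1+\tfrac13\boldsymbol\mu^2+o(q^2), \tag{6}$$

*with equality if $\mathbf m$ is constant beyond $x=\ln(1/q)$. For such long wires, therefore,*

$$\sup_{|\mathbf m'|\le q}g=1+\frac{q^2}{3}\Big(\int_0^\infty|W|\,dx\Big)^2+o(q^2)\approx1+2.0\,q^2. \tag{7}$$

*The optimum is reached by turning in a plane at the rate $q\,\mathrm{sgn}\,W$ up to $x=\ln(1/q)$. If a small total angle $\Phi$ is prescribed instead, the optimum is $1+\frac13W(\pi/\sqrt2)^2\Phi^2+o(\Phi^2)$. It is reached by one abrupt wall at $x=\pi/\sqrt2$.*

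**(iii)** *Suppose in addition that $|\mathbf m'|\le q$ and $|\boldsymbol\mu|\ge q^{5/4}$. Then, for $x\le L/2$,*

$$d(x)\ge[1-o(1)]\,|\boldsymbol\mu|\,e^{-[1+o(1)]qx}. \tag{8}$$

**(iv)** *The bounds (5) are sharp. For $q\to\infty$ with $L\ge q^2$, and for $\Phi\to\infty$ with $L\ge\Phi$, respectively,*

$$\sup_{|\mathbf m'|\le q}g=\tfrac14\ln q+O(1),\qquad \sup_{\Phi(L)\le\Phi}g=\tfrac18\ln\Phi+O(1). \tag{9}$$

*The largest density of states is of order $q^{1/4}$ and $\Phi^{1/8}$, respectively.*

The condition on $\boldsymbol\mu$ in (iii) excludes only textures, such as the uniform one, that generate no long-range amplitude at first order. The rate $q$ in Eq. (8) is that of the slow mode of a planar helix [4].

We begin the proofs with the convexity property. By Eq. (1),

$$c''=-(\theta'^2+s\,\mathbf m\cdot\mathbf M)\,c. \tag{10}$$

Since $c(L)=1$, this linear equation forbids a double zero of $c$. Thus $c>0$ on $(0,L]$ and $c'(0)>0$. Put $\beta=\ln N$, so that $\beta'=\mathbf v\cdot\mathbf K$ and $\beta''=\mathbf K^2/N^2-s\,\mathbf m\cdot\mathbf M$. The exchange field cancels in the second derivative of $\varphi=\ln(N/c)=\ln\cosh d$:

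$$\varphi''=\frac{\theta'^2}{c^2}+\frac{\mathbf K^2}{N^2},\qquad z\equiv-\varphi'=-\theta'\tan\theta-\mathbf v\cdot\mathbf K. \tag{11}$$

As $\varphi(L)=z(L)=0$, the function $\varphi$ is convex and nonincreasing.

The function $d$ is convex too. The Cauchy–Schwarz inequality gives $\varphi'^2\le(s^2+\mathbf M^2)\varphi''\le\varphi''\sinh^2d$, which is equivalent to $d''\ge0$ where $d>0$. So $d$ lies below its chord on any interval $[x_1,L]$. Since $N\le\cosh d$,

$$R\ge(L-x_1)\,\frac{\tanh d(x_1)}{d(x_1)}. \tag{12}$$

We next bound $N$ by completing a square, as in the proof of Hardy's inequality [15]. Write $p=c'/c$ and $P=\theta'^2+\mathbf K^2/N^2$. Then $z=p-\beta'$ and $\varphi''=p^2+P$. Take the weight $w=x^2/2a$ for $x\le a$, and $w=x-a/2$ for $x\ge a$. Integrating $w\varphi''$ by parts over $[0,y]$, with $y\ge a$, gives

$$\beta(y)+\int_0^yw\tilde P\,dx+w(y)z(y)=\frac1a\int_0^a\beta\,dx+\frac12+\frac14\ln\frac{2y-a}{a}, \tag{13}$$

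where $\tilde P=P+(p-w'/2w)^2$. All three terms on the left are nonnegative.

Let $a$ be the first point of $(0,1]$ where $N=2$, or $a=1$ if there is none. Equation (13) gives $N(y)\le C(y/a)^{1/4}$ for $y\ge a$. We claim that $a$ cannot be very small. If $N(a)=2$, then $|\mathbf K|\ge\sqrt3/(2a)$ somewhere in $[0,a]$. Fix a large number $k$. On $[0,ka]$ we have $|\mathbf K'|\le Ck^{1/4}$, so for small $a$ one component of $\mathbf K$ stays above $1/(2a)$ there. That component of $\mathbf v$ then reaches at least $(\sqrt k-1)/C$ at $x=ka$. This contradicts $|\mathbf v|<1$.

Thus $N\le C$ on $[0,1]$, and from now on we set $a=1$. For $1\le y\le L$,

$$\beta(y)+\int_0^yw\tilde P\,dx+w(y)z(y)\le\tfrac14\ln y+C. \tag{14}$$

In particular, $z\le C$ for $x\ge1$. So far we have used only $|\mathbf m|\le1$.

Existence and uniqueness follow by continuation. Replace $\mathbf m$ by $\alpha\mathbf m$, with $0\le\alpha\le1$. Equations (1) and (14) make the set of physical solutions compact in $C^1$. By Eq. (10), limits of physical solutions are physical, and so are solutions close to a physical one. At $\alpha=0$ the only solution has $\mathbf M=0$ and $\theta$ linear. By the implicit function theorem, it remains to show that the linearized problem has no solution vanishing at both ends.

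For this we absorb $\alpha$ into $\mathbf m$ and regard $n=(N,\mathbf M)$ as a point of the hyperboloid $\langle n,n\rangle\equiv\mathbf M^2-N^2=-1$. It obeys

$$n''=\big(\langle n',n'\rangle-s\,\mathbf m\cdot\mathbf M\big)n-s\,(0,\mathbf m).$$

Let $(\vartheta,\nu)$ be a variation of $(\theta,n)$ that vanishes at both ends, with $\langle\nu,n\rangle=0$. Contract the linearized equations with $(\vartheta,\nu)$, add them and integrate. The terms coupling $\vartheta$ to $\nu$ cancel, leaving

$$0=\int\big[\vartheta'^2+\langle\nu',\nu'\rangle+\langle n',n'\rangle\langle\nu,\nu\rangle-s\,\mathbf m\cdot\mathbf M\,U^2\big]dx,$$

where $U^2=\vartheta^2+\langle\nu,\nu\rangle$. The product is positive on tangent vectors, and $\langle\nu',\nu'\rangle$ is the squared tangential part of $\nu'$ minus $\langle\nu,n'\rangle^2$. The first three terms therefore sum to at least $U'^2$. Using Eq. (10),

$$0\ge\int\big[U'^2-s\,\mathbf m\cdot\mathbf M\,U^2\big]dx=\int\big\{c^2[(U/c)']^2+\theta'^2U^2\big\}dx.$$

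Since $U(L)=0$, this forces $U=0$, as required.

We now use $|\mathbf m|=1$ to remove the length from Eq. (14). Let $x_*$ be the first point where $\theta=\pi/4$. Consider an interval $I\subset[1,x_*]$, of length $|I|\le1$, within which $\mathbf m$ turns by at most one radian. We claim that

$$\int_I\tilde P\,dx\ge|I|^3/C.$$

This is immediate if $\int_I(p-w'/2w)^2dx\ge1$. Otherwise $\int_I|p|\,dx\le2$, and $\beta'=p-z$ shows that $N$ varies by a bounded factor on $I$. The component of $\mathbf K$ along any value of $\mathbf m$ in $I$ decreases at a rate of at least $N\cos(1)/\sqrt2$. Hence $\int_I\mathbf K^2N^{-2}dx\ge|I|^3/C$.

For $4\ell\le y\le x_*$, the segment $[y/4,y/2]$ splits into at most $C\ell y$ such intervals. By convexity of the cube, it contributes at least $y^2/(C\ell^2)$ to the integral in Eq. (14). The difference $\frac14\ln(y/\ell)-y^2/(C\ell^2)$ is bounded above. Consequently, for $1\le y\le\max(1,x_*)$,

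$$\beta(y)+\int_{y/2}^ywP\,dx+w(y)z(y)\le\Lambda\equiv\tfrac14\ln\ell+C. \tag{15}$$

For $y<4\ell$ this is Eq. (14) itself.

Now take $y=\max(1,x_*)$. Then $\varphi(y)\le\beta(y)+C$, and beyond this point $\beta\le\varphi\le\varphi(y)$. This proves the bound on $N$ in Eq. (5). We also have

$$\int_y^Lw\varphi''dx=\varphi(y)+w(y)z(y),\qquad \int_1^LP\,dx\le z(1)\le C.$$

After enlarging the constant in $\Lambda$, Eq. (15) thus gives $\int_{L/2}^Lx\,\mathbf K^2N^{-2}dx\le\Lambda$. Using $|\mathbf v|\ge1-N^{-2}$, and $(2x-L)^2\le Lx$ on $[L/2,L]$, we obtain

$$L-2R\le2\int_{L/2}^L|\mathbf v|\,dx\le\int_{L/2}^L(2x-L)\frac{|\mathbf K|}{N^2}\,dx\le\sqrt{L\Lambda R}.$$

The middle step is an integration by parts. It follows that $g\le\Lambda+4$. The bound $g\ge1$ follows from $N\ge1$, and (i) is proved.

Let us turn to slow textures. The symbol $\perp$ refers to the direction $\mathbf m(0)$. Define $b$ by $\mathbf v\cdot\mathbf m(0)=\tanh b$, and put $\Theta=\theta+ib$. Let $u=(\theta,\mathbf v)$, let $u_0$ be the uniform solution (3) along $\mathbf m(0)$, and set $\delta=q+\max_{[0,L]}|u-u_0|$.

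We first show that $\delta\to0$. By (i), $N$ is bounded, and then so are $\theta''$, $\mathbf K'$, $\theta'$ and $\mathbf K$. Any sequence of solutions with $q\to0$ has a subsequence converging locally to a bounded solution for a uniform half-line. In this limit $\mathbf K_\perp$ is constant, so boundedness gives $\mathbf v_\perp=0$. Equation (1) becomes $\Theta''=-i\sin\Theta$.

The case $c\equiv0$ would make $\mathbf K$ unbounded, so $c>0$ for $x>0$. Equation (11) then makes $\Theta'$ square integrable. As the higher derivatives are bounded, $\Theta'$ and $\Theta''$ tend to zero at infinity, and so does $\Theta$. The first integral gives $\Theta=\Theta_0$. Finally, $d$ is nonincreasing, so the local convergence is uniform on the whole wire.

Now put $Y=\delta^{-1/3}$. Integrating Eq. (1) twice gives, for $x\le Y$,

$$\mathbf v_\perp(x)=\rho(x)\mathbf K_\perp(Y)+\int_0^Y\rho(\min(x,y))\,Ns\,\mathbf m_\perp\,dy.$$

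Since $|\mathbf m_\perp|\le q(1+y)$, replacing $\rho$ and $Ns$ in the integral by their uniform values costs $O(x\delta^{4/3})$. The resulting integral is $O(q)$. At $x=Y$, the bound $|\mathbf v_\perp|\le\delta$ then gives $\mathbf K_\perp(Y)=O(\delta^{4/3})$. Hence $\mathbf K_\perp=O(\delta)$ on $[0,Y]$, and

$$\mathbf v_\perp(x)=\int_0^Y\rho_0(\min(x,y))\cosh b_0\sin\theta_0\,\mathbf m_\perp\,dy+O(x\delta^{4/3}). \tag{16}$$

The transverse quantities enter the remaining equations only quadratically. On $[0,Y]$, the difference $\Xi=\Theta-\Theta_0$ therefore satisfies

$$\Xi''+i\cos\Theta_0\,\Xi=O(\delta^2Y^2)=O(\delta^{4/3}),\qquad \Xi(0)=0,\qquad \Xi(Y)=O(\delta).$$

The decaying solution $\Theta_0'$ of the homogeneous equation does not vanish at $x=0$. The Dirichlet Green function is thus bounded by $Ce^{-|x-y|/\sqrt2}$, and $\Xi=O(\delta^{4/3})$ on $[0,Y/2]$.

Set $x_1=3\ln(1/\delta)$. We have shown that $|u-u_0|\le Cq+o(\delta)$ on $[0,x_1]$. Beyond $x_1$ the same bound holds, because $u_0=O(\delta^2)$ and $d$ is nonincreasing. Hence $\delta\le Cq$. With the formula for $W'$, Eq. (16) now yields

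$$(\theta,\mathbf v)=(0,\boldsymbol\mu)+O\big(q^{4/3}\ln(1/q)\big)\qquad\text{for }x_1-1\le x\le x_1. \tag{17}$$

Here we used that the component of $\boldsymbol\mu$ along $\mathbf m(0)$ is $O(q^2)$. Equations (12) and (17) give Eq. (6).

Suppose that $\mathbf m$ is constant beyond $\ln(1/q)$, which is less than $x_1$. For $x\ge x_1$, the part of $\mathbf v$ perpendicular to this final direction is linear in $\rho$. Its modulus falls from $v_1=|\boldsymbol\mu|+o(q)$ to zero. Since $dx=d\rho/(1-\mathbf v^2)$,

$$L-x_1\ge[R-\rho(x_1)]\,\frac{\mathrm{artanh}\,v_1}{v_1}.$$

This is the reverse of Eq. (6). The optima in (ii) follow from $|\boldsymbol\mu|\le q\int|W|\,dx$ and $|\boldsymbol\mu|\le\Phi\max|W|$, which the stated textures saturate to leading order.

For the decay length, take $x_1\le x\le L/2$. Here $d=O(q)$, so $N$ and $c$ are $1+o(1)$. Put $\kappa^2=z(x)-z(x+1)$. By Eq. (11), $\theta'$ and $\mathbf K$ have $L^2$ norm $O(\kappa)$ on $[x,x+1]$, so $\theta$ and $\mathbf v$ vary by $O(\kappa)$ there. The second of Eqs. (1) then forces $\theta$ and $\mathbf K$ to be $O(\kappa)$ pointwise. The first forces $\mathbf m\cdot\mathbf v$ and $\theta'$ to be $O(\kappa+qd)$. If $\mathbf K_t$ is the part of $\mathbf K$ perpendicular to $\mathbf m(x)$, Eq. (11) gives

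$$z\le|\mathbf v||\mathbf K_t|+C(\kappa^2+q^2d^2). \tag{18}$$

Any field $\mathbf t\perp\mathbf m$ obeys $(\mathbf K\cdot\mathbf t)'=\mathbf K\cdot\mathbf t'$. Choose

$$\mathbf t(y)=\hat{\mathbf t}(y)\,\frac{\sinh q(L-y)}{\sinh q(L-x)},\qquad \hat{\mathbf t}'=-(\hat{\mathbf t}\cdot\mathbf m')\,\mathbf m,$$

with the unit vector $\hat{\mathbf t}$ starting along $\mathbf K_t$. Then $\int_x^L\mathbf t'^2dy\le q\coth q(L-x)$, while $\int_x^L\mathbf K^2dy\le[1+o(1)]z(x)$. It follows that $\mathbf K_t^2\le[1+o(1)]qz$, and so $|\mathbf v||\mathbf K_t|\le z/2+[1+o(1)]q\varphi$. For a fixed $\gamma\in(0,1)$, Eq. (18) becomes

$$z(x+1)\le(1-\gamma)z(x)+2\gamma\tilde q\,\varphi(x),\qquad\tilde q=[1+o(1)]q.$$

Let $r_j$ be the value of $z/\varphi$ at $x_1+j$. Convexity gives $\varphi(x+1)\ge\varphi(x)-z(x)$, so

$$r_{j+1}\le\frac{(1-\gamma)r_j+2\gamma\tilde q}{1-r_j}.$$

Convexity also gives $z(x_1)\le\varphi(x_1-1)-\varphi(x_1)$. By Eq. (17) and $|\boldsymbol\mu|\ge q^{5/4}$, this means $r_0=o(1)$. By induction, $r_j\le\max(r_0,4\tilde q)$. Iterating with this bound in the denominator gives

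$$r_j\le2q[1+o(1)]+r_0(1-\gamma/2)^j.$$

Multiplying the factors $1-r_j$, and using $\varphi\simeq d^2/2$ and the monotonicity of $d$, proves (iii).

It remains to build the fast textures of (iv). Equation (13) shows what is needed: $c\propto\sqrt x$, with $P$ small, over a wide range of $x$. We achieve this with a tight helix that has a weak axial component.

Write $\mathbf M=\mathbf e\sinh b$, with $|\mathbf e|=1$. Represent vectors perpendicular to $\mathbf e$ by complex numbers, in a frame carried along $\mathbf e(x)$ without twist. Let $\mathbf m$ have axial part $m_\parallel$ and transverse part $(1-m_\parallel^2)^{1/2}e^{i\chi}$, and put $J=\mathbf e'\sinh^2b$. Equation (1) is then equivalent to

$$m_\parallel=\frac{\theta''}{c\sinh b},\qquad -b''=(V-\lambda)\coth b,\qquad J'=-Ae^{i\chi}, \tag{19}$$

where

$$V=\theta''\tan\theta,\qquad\lambda=\frac{|J|^2}{\sinh^2b},\qquad A=(1-m_\parallel^2)^{1/2}\,s\sinh b.$$

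We prescribe $\theta$ and solve for the texture. Fix two smooth, increasing, concave functions:

- $H(t)$ equals $t$ for $t\le1$ and has $H'=t^{-1/2}$ for $t\ge2$.
- $F(\tau)$, defined on $[0,1]$, is proportional to $\tau$ for $\tau\le\frac12$, and $\pi/2-F\propto(1-\tau)^3$ near $\tau=1$.

For $X\gg x_0\ge1$ and $L\ge X^2$, set

$$\theta=\frac\pi2-F\!\left(\frac{H(x/x_0)}{H(X/x_0)}\right)\quad(x\le X),\qquad\theta=0\quad(x\ge X).$$

Then $\theta''/c$ is Lipschitz, vanishes outside $[x_0,X]$, and lies between $0$ and $C/x^2$. Where $x\ge2x_0$ and $F$ is linear,

$$V=\frac1{4x^2}\Big[1+O\big(\sqrt{x_0/x}\big)+O(x/X)\Big].$$

Thus $x_0\int V\,dx$ is of order one, and $\int xV\,dx=\frac14\ln(X/x_0)+O(1)$.

We look for $b$ as a fixed point of the map

$$b\mapsto\int_0^X\mathcal G(x,y)\,(V-\lambda)\coth b\;dy,\qquad\mathcal G=\min(x,y)\Big[1-\frac{\max(x,y)}L\Big]. \tag{20}$$

Choose $c_1>0$, independent of $x_0$ and $X$, such that $\int\mathcal GV\,dy\ge2b_-(x)$ on $[0,X]$, where $b_-=c_1\min(x/x_0,1)$. Choose likewise $C_1\ge1+x_0\coth c_1\int V\,dx$. Let $\mathcal B$ be the set of functions on $[0,X]$ with $b(0)=0$, $b\ge b_-$ and $|b'|\le C_1/x_0$. It is convex and compact. We fix $x_0$ large enough that $|m_\parallel|\le\frac12$ on $\mathcal B$.

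To define $\lambda$ for a given $b\in\mathcal B$, divide $[0,X]$ into equal cells of length $\eta\simeq\varepsilon/X$, with $\varepsilon$ a small constant. In each cell let $\chi$ advance by $2\pi$, at a rate proportional to $A$. Starting from $J(0)=0$, the function $J$ then describes one circle per cell and vanishes at every cell boundary.

Integrating from the left end of a cell gives $|J|\le C\min(x,\eta)\sinh b$. Hence

$$\int_0^X\lambda\coth b\,dx\le C(\eta^2X+\eta)\le C\varepsilon/X.$$

For small $\varepsilon$, the term in $\lambda$ changes the right side of Eq. (20) by less than $b_-$, and its slope by less than $1/x_0$. The map is thus a continuous map of $\mathcal B$ into itself. Schauder's theorem provides a fixed point.

Beyond $X$ we take $J=0$ and a constant $\mathbf m\perp\mathbf e$. Equation (20) continues the solution as

$$b=B(1-x/L),\qquad B=\int_0^Xx(V-\lambda)\coth b\,dx\ge\tfrac14\ln X-C.$$

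This is an exact physical solution with $|\mathbf m|=1$, and by (i) it is the only one for this texture. Since $R\le X+L/B$ and $L\ge X^2$, we find $g\ge\frac14\ln X-C$. The density of states at $x=X$ is at least $X^{1/4}/C$.

The rates $|\mathbf e'|$ and $|m_\parallel'|$ are bounded. In each cell the maximum of $A$ is at most $C$ times its mean, including the two end cells, where $A$ vanishes as a power. Thus $\chi'\le C/\eta$, which gives $|\mathbf m'|\le CX$ and $\Phi\le CX^2$. Taking $X=q/C$ or $X=\sqrt{\Phi/C}$, and comparing with Eq. (5), proves (iv).

These results bear on the Co data of Ref. [3]. With $h=k_BT_{\rm Curie}$, as in that work, $\xi\approx1.4$ nm. A texture that turns by at most one radian per 180 nm has $q\approx0.008$. By (iii), the pairs it generates reach at least that far. By Eq. (7), however, their contribution to $g$ is at most about $10^{-4}$. A contribution of 0.8%, the larger of the measured variations, would need $q\gtrsim0.06$. This means a rotation rate of about one radian per 20 nm within a few nanometers of the contact. These figures are only indicative, since the interfaces were not transparent and $\xi$ is close to the mean free path.

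The sign of the effect is more restrictive. Within the model, no texture raises the zero-temperature resistance above its normal value. The observed excess therefore needs an ingredient that we have left out, such as spin accumulation due to unequal spin conductivities [16] or electron interactions [2]. We have also not treated finite energies, interface barriers, or textures that vary across the wire.

In conclusion, the long-range proximity effect in a diffusive ferromagnetic wire is limited by how much the magnetization turns, independently of the wire length. For slow textures, one explicit kernel gives the amplitude and the optimal wall, and the decay length is at least the inverse of the largest rotation rate. Fast textures can raise the conductance without limit, but only as $\frac18\ln\Phi$.

---

[1] P. Charlat *et al.*, Phys. Rev. Lett. **77**, 4950 (1996).

[2] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).

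[3] M. Giroud, H. Courtois, K. Hasselbach, D. Mailly, and B. Pannetier, Phys. Rev. B **58**, R11872 (1998).

[4] F. S. Bergeret, A. F. Volkov, and K. B. Efetov, Phys. Rev. Lett. **86**, 4096 (2001).

[5] A. Kadigrobov, R. I. Shekhter, and M. Jonson, Europhys. Lett. **54**, 394 (2001).

[6] R. S. Keizer *et al.*, Nature **439**, 825 (2006); T. S. Khaire *et al.*, Phys. Rev. Lett. **104**, 137002 (2010).

[7] M. Houzet and A. I. Buzdin, Phys. Rev. B **76**, 060504(R) (2007).

[8] D. A. Ivanov and Ya. V. Fominov, Phys. Rev. B **73**, 214524 (2006); see Eqs. (8)–(13) of arXiv:cond-mat/0511299.

[9] J. Linder, T. Yokoyama, and A. Sudbø, arXiv:0901.1961.

[10] T. Yokoyama, Y. Tanaka, and A. A. Golubov, arXiv:cond-mat/0510665.

[11] Y. Tanaka and S. Kashiwaya, Phys. Rev. B **70**, 012507 (2004).

[12] J. Linder, T. Yokoyama, A. Sudbø, and M. Eschrig, Phys. Rev. Lett. **102**, 107008 (2009).

[13] S. Ikegaya *et al.*, arXiv:2104.04246.

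[14] A. V. Levin and P. M. Ostrovsky, arXiv:2611.38226.

[15] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1934).

[16] V. I. Fal'ko, A. F. Volkov, and C. J. Lambert, Phys. Rev. B **60**, 15394 (1999); W. Belzig, A. Brataas, Yu. V. Nazarov, and G. E. W. Bauer, Phys. Rev. B **62**, 9726 (2000).
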